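# Least Angle Regression Recovers Sparse Signals in Linearly Many Iterations Under the Restricted Isometry Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Least angle regression (LARS) is a standard algorithm for sparse estimation, but its known uniform recovery guarantees need conditions strong enough to exclude every wrong selection. We show that a constant restricted isometry constant (RIC) suffices. Let $\delta<1$ and $\kappa=(1+\delta)/(1-\delta)$. If the RIC of order $\lfloor16\kappa K\rfloor+K$ is at most $\delta$, then LARS recovers every $K$-sparse signal in at most $16\kappa K$ iterations. Recovery is stable under noise, and attains the minimax rate under Gaussian noise. The constant $16$ is sharp as $\delta\to1$. For small $\delta$ we improve it to $4+O(\delta^2\ln^2(1/\delta))$, and we show that it cannot be lowered below $4$ for any fixed $\delta>0$. In particular, LARS can need about $4K$ iterations even when the RIC is an arbitrarily small constant.

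**Index Terms:** Compressed sensing, restricted isometry property (RIP), least angle regression (LARS), number of iterations.

## I. Introduction

Consider the problem of estimating $x\in\mathbb R^n$ from
$$y=Ax+v,\tag{1}$$
where $A\in\mathbb R^{m\times n}$ is known, $v$ is noise, and $x$ is $K$-sparse, i.e., has at most $K\ge1$ nonzero entries.

The LARS algorithm of Efron, Hastie, Johnstone and Tibshirani [1] is stated in Algorithm 1. Like orthogonal matching pursuit (OMP), it selects the columns most correlated with the residual and never discards one. Unlike OMP, it moves toward the least squares fit only until another column becomes equally correlated.

> **Algorithm 1 (LARS).** Input: $y$, $A$. Initialize $k=0$, $z^0=0$, $r^0=y$, $S_0=\emptyset$, $\lambda_0=\|A^Ty\|_\infty$.
>
> While $\lambda_k>0$:
> 1. Set $k=k+1$ and $S_k=\{i:|\langle A_i,r^{k-1}\rangle|=\lambda_{k-1}\}$.
> 2. Let $\hat x$ minimize $\|y-A\hat x\|$ among vectors supported in $S_k$.
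> 3. Let $\gamma$ be the least number in $(0,1]$ with $\max_{j\notin S_k}|\langle A_j,(1-\gamma)r^{k-1}+\gamma(y-A\hat x)\rangle|=(1-\gamma)\lambda_{k-1}$. An empty maximum is $0$.
> 4. Set $z^k=(1-\gamma)z^{k-1}+\gamma\hat x$, $\ r^k=y-Az^k$, $\ \lambda_k=(1-\gamma)\lambda_{k-1}$.
>
> Output: $z^k$.

Here $\lambda_k=\|A^Tr^k\|_\infty$, and the sets $S_k$ increase strictly. Thus $k\le|S_k|$, with equality if there are no ties.

The RIC $\delta_s$ of $A$ [2] is the least $\delta$ such that
$$(1-\delta)\|u\|^2\le\|Au\|^2\le(1+\delta)\|u\|^2$$
for all $s$-sparse $u$. For fixed $\delta$, a normalized Gaussian matrix with $m=O(s\ln(en/s))$ rows has $\delta_s\le\delta$ with high probability [3].

Two kinds of RIC guarantee are known for OMP. Mo [4] proved that $\delta_{K+1}<1/\sqrt{K+1}$ excludes wrong selections, and Wen, Zhou, Wang, Tang and Mo [5] extended this sharp condition to noisy measurements. Zhang [6] proved that a constant RIC suffices if $O(K)$ iterations are allowed, and Wang and Shim [7] improved his constants.

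For LARS, the uniform guarantees that we know of are of the first kind [8]. A modification of LARS that deletes indices computes the Lasso path [1], and the Lasso is well understood under sparse eigenvalue conditions [9]. However, the two paths separate when a coefficient first crosses zero, so that theory does not apply to LARS. The arguments of [6], [7] do not apply either. They need a definite decrease of the residual in every iteration, whereas a LARS step can be arbitrarily short. To our knowledge, it has remained open whether LARS recovers all sparse signals under a constant RIC, and how many iterations it then needs.

We answer the first question affirmatively. We determine the worst-case number of iterations within a factor of $4$ for every $\delta\in(0,1)$, with the exact leading constant as $\delta\to0$ and as $\delta\to1$.

One step of our proof resembles the idea behind [5, Lemma 1], which originates in [4]. The RIP survives projection away from the selected columns. Pairing the projected vector $P_S^\perp y$ with the signal therefore forces large correlations on the support, while the RIP limits the correlations elsewhere. For LARS, $P_S^\perp y$ is the *velocity* of the normalized residual. We make one such comparison for the whole path, weighting each entry of the signal by the time at which it is selected.

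Section II proves the recovery guarantees, and Section III proves their sharpness. Section IV compares them with earlier conditions, and Section V concludes.

*Notation:* $\Omega=\operatorname{supp}(x)$, and $\|\cdot\|$ is the Euclidean or spectral norm. $A_S$ consists of the columns $A_i$ with $i\in S$, $P_S$ is the orthogonal projector onto their span, and $P_S^\perp=I-P_S$. The all-ones vector is $\mathbf 1$. We set $\delta_s=\delta_n$ for $s>n$. Throughout, $0\le\delta<1$ and
$$a=1-\delta,\qquad b=1+\delta,\qquad\kappa=b/a,\qquad\chi_\sigma=\tfrac12(\sqrt\kappa-1)\ln(1/\sigma)\quad(0<\sigma\le1).$$

## II. A Constant RIC Condition for Exact and Stable Recovery

Our guarantees follow from the next lemma, which allows $S_k$ to contain wrong indices.

**Lemma 1.** Suppose that $\lambda_k>0$, that $U\supseteq\Omega\cup S_k$, and that $\delta_{|U|}\le\delta$. Then
$$\|P_Ur^k\|^2\le\|P_Uv\|^2+\frac{16K\lambda_k^2}{a}.\tag{2}$$
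If $v=0$, then for every $\sigma\in(0,1]$,
$$(1-\chi_\sigma^2)\|r^k\|^2\le\frac{4(1+\sigma)^2K\lambda_k^2}{a}.\tag{3}$$

*Example:* If $A=I$, then LARS is soft thresholding and $|r_i^k|=\min(|y_i|,\lambda_k)$. Hence $\|P_Ur^k\|^2\le\|P_Uv\|^2+K\lambda_k^2$, which is (2) with a smaller constant.

**Theorem 1.** Let $v=0$. Choose $\sigma\in(0,1]$ with $\chi_\sigma<1$, and put
$$c=\frac{4\kappa(1+\sigma)^2}{1-\chi_\sigma^2}.\tag{4}$$
If $\delta_{\lfloor cK\rfloor+K}\le\delta$, then LARS selects at most $cK$ indices and outputs $x$ after at most $cK$ iterations.

The choice $\sigma=1$ is always allowed and gives $c=16\kappa$. As $\delta\to0$, the choice $\sigma=\delta^2$ gives $c=4\kappa\,(1+O(\delta^2\ln^2(1/\delta)))$.

**Theorem 2.** Let $N>16\kappa K$ be an integer, and suppose that $\delta_{N+K}\le\delta$. Stop LARS at the first $k$ for which $\lambda_k=0$ or $|S_{k+1}|\ge N$, so that $k<N$. Put $C_N=(1-16\kappa K/N)^{-1/2}$. Then, for every $v$,
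$$\|r^k\|\le C_N\|v\|,\qquad\|z^k-x\|\le\frac{1+C_N}{\sqrt a}\max_{|U|\le N+K}\|P_Uv\|.\tag{5}$$

Since $v$ is arbitrary, the first inequality compares LARS with the best $K$-term approximation of any vector $y$.

The proofs use two auxiliary lemmas. The first parametrizes LARS by $t=1/\lambda$.

**Lemma 2.** Put $t_{-1}=0$ and $t_k=1/\lambda_k\in(0,\infty]$. Let $\theta$ be the continuous curve with $\theta(0)=0$ and $\theta'=P_{S_k}^\perp y$ on $(t_{k-1},t_k)$. Then $\|A^T\theta(t)\|_\infty\le1$ for all $t$, and $\theta(t_k)=r^k/\lambda_k$ if $\lambda_k>0$. Moreover,
$$S(t):=\{i:|\langle A_i,\theta(t)\rangle|=1\}=S_k\qquad(t_{k-1}\le t<t_k).$$

*Proof.* On $[0,t_0]$ we have $\theta(t)=ty$. In iteration $k$, the residual at step size $\gamma$ is $(1-\gamma)r^{k-1}+\gamma P_{S_k}^\perp y$. Its largest absolute correlation is $\lambda=(1-\gamma)\lambda_{k-1}$, attained exactly on $S_k$ until the step ends. Dividing this residual by $\lambda$ gives $r^{k-1}/\lambda_{k-1}+(1/\lambda-t_{k-1})P_{S_k}^\perp y$. The claims follow by induction. ∎

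Thus the LARS path is determined, piece by piece, by $\theta(0)=0$ and the right derivative $\theta'(t)=P_{S(t)}^\perp y$. The *entry time* of an index $i$ is the first $t$ with $i\in S(t)$.

The second lemma shows that triangular matrices remain well conditioned under monotone weighting. Its proof uses the classical device of averaging diagonal unitary conjugations (see [10]).

**Lemma 3.** Let $R$ be real and upper triangular, with singular values in $[\sqrt a,\sqrt b]$. Let $D=\operatorname{diag}(\tau_i)$ with $0<\tau_1\le\tau_2\le\cdots$, and put $R_\sigma=D^\sigma RD^{-\sigma}$. Then, for $0<\sigma\le1$,
$$\|R_\sigma^{-1}\|\le1/\sqrt a,\qquad\|R_\sigma-R_1\|\le\sqrt a\,\chi_\sigma.$$

*Proof.* Put $d_{ij}=\ln(\tau_j/\tau_i)$. If $\psi(d)=\int e^{\mathrm i\omega d}\rho(\omega)\,d\omega$, then for every matrix $X$,
$$\big\|(\psi(d_{ij})X_{ij})_{ij}\big\|=\Big\|\int D^{-\mathrm i\omega}XD^{\mathrm i\omega}\rho(\omega)\,d\omega\Big\|\le\|\rho\|_{L^1}\|X\|.\tag{6}$$
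Since $R^{-1}$ is upper triangular, $R_\sigma^{-1}$ has entries $e^{-\sigma|d_{ij}|}(R^{-1})_{ij}$. The function $e^{-\sigma|d|}$ corresponds to $\rho(\omega)=\sigma/(\pi(\sigma^2+\omega^2))$, which has norm $1$. This proves the first bound.

Next, let $X=R-\sqrt{ab}\,R^{-T}$. The singular value decomposition of $R$ gives $\|X\|\le\sqrt b-\sqrt a$. For $s>0$, let $\psi(d)=de^{-sd}$ for $d>0$ and $\psi(d)=0$ otherwise. This corresponds to $\rho(\omega)=1/(2\pi(s+\mathrm i\omega)^2)$, which has norm $1/(2s)$. Since $X$ and $R$ agree above the diagonal, $-\partial_sR_s$ has entries $\psi(d_{ij})X_{ij}$. By (6),
$$\|\partial_sR_s\|\le\frac{\sqrt b-\sqrt a}{2s}.$$
Integrating over $[\sigma,1]$ proves the second bound. ∎

*Proof of Lemma 1.* We first turn the correlation bounds along the path into a single inequality. We then pair that inequality with a weighted copy of $x$.

Let $t=t_k$. For $i\in S_k$, let $\tau_i<t$ be its entry time. For $i\in U\setminus S_k$, let $\tau_i=t$. Order $U$ so that the $\tau_i$ are nondecreasing. Write $A_U=QR$, where $Q$ has orthonormal columns and $R$ is upper triangular, and define $D$ and $R_\sigma$ as in Lemma 3. Put $\tilde y=Q^Ty$.

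For $s<t$, the set $S(s)$ is the initial segment $\{i\in U:\tau_i\le s\}$. Lemma 2 therefore gives
$$(Q^T\theta(s))_j=\min(s,\tau_j)\,\tilde y_j\qquad(0\le s\le t).\tag{7}$$
In particular, $w:=Q^T\theta(t)=D\tilde y$ satisfies $\|w\|=\|P_Ur^k\|/\lambda_k$.

By (7), for $i\in U$ and $0\le s\le\tau_i$,
$$\langle A_i,\theta(\tau_i)-\theta(s)\rangle=\sum_{j\le i}R_{ji}\,(\tau_j-s)_+\,\tilde y_j.$$
The left side lies in $[-2,2]$. Average over $s\in(0,\tau_i)$ with the probability density $\sigma s^{\sigma-1}/\tau_i^\sigma$. Since
$$\int_0^{\tau_j}(\tau_j-s)\,\sigma s^{\sigma-1}\,ds=\frac{\tau_j^{1+\sigma}}{1+\sigma},$$
the right side averages to $(R_\sigma^Tw)_i/(1+\sigma)$. Hence
$$\|R_\sigma^Tw\|_\infty\le2(1+\sigma).\tag{8}$$

Now put $\xi=Dx_U$, which is $K$-sparse. By (8) and Lemma 3,
$$|\langle w,R_\sigma\xi\rangle|\le2(1+\sigma)\sqrt K\,\|\xi\|\le2(1+\sigma)\sqrt{K/a}\;\|R_\sigma\xi\|.$$
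So the projection of $w$ onto the span of $R_\sigma\xi$ has norm at most $2(1+\sigma)\sqrt{K/a}$. The orthogonal component has norm at most $\|w-R_\sigma\xi\|$. Therefore
$$\|w\|^2\le\frac{4(1+\sigma)^2K}{a}+\|w-R_\sigma\xi\|^2.\tag{9}$$

By (1), $w=R_1\xi+DQ^Tv$. Also $\|DQ^Tv\|\le t\|P_Uv\|$. Taking $\sigma=1$ in (9) and multiplying by $\lambda_k^2$ gives (2).

If $v=0$, then $P_Ur^k=r^k$ and $w=R_1\xi$. Lemma 3 gives
$$\|w-R_\sigma\xi\|\le\sqrt a\,\chi_\sigma\|\xi\|\le\chi_\sigma\|w\|,$$
and (9) yields (3). ∎

*Proof of Theorem 1.* We show by induction that $|S_k|\le cK$. This holds for $k=0$. Suppose that it holds for $k$ and that $\lambda_k>0$. By (3) with $U=\Omega\cup S_k$, we have $b\|r^k\|^2\le cK\lambda_k^2$. If $S_{k+1}$ contained a set $W$ of size $\lfloor cK\rfloor+1$, the RIP would give
$$|W|\lambda_k^2=\|A_W^Tr^k\|^2\le b\|r^k\|^2\le cK\lambda_k^2,$$
a contradiction. This completes the induction.

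Hence LARS reaches $\lambda_k=0$ with $k\le|S_k|\le cK$. Then $A^TA(x-z^k)=0$. Since $x-z^k$ is $(\lfloor cK\rfloor+K)$-sparse, $z^k=x$. ∎

*Proof of Theorem 2.* The stopping rule ensures $|S_k|<N$. If $\lambda_k>0$, choose $W$ with $S_k\subset W\subseteq S_{k+1}$ and $|W|=N$, and put $U=\Omega\cup W$. Then
$$N\lambda_k^2=\|A_W^TP_Ur^k\|^2\le b\|P_Ur^k\|^2.$$
Substituting this into (2) gives
$$\|P_Ur^k\|\le C_N\|P_Uv\|.\tag{10}$$
If $\lambda_k=0$, then (10) holds with $U=\Omega\cup S_k$, because $P_Ur^k=0$.

In both cases $P_U^\perp r^k=P_U^\perp v$, which proves the first inequality in (5). The second follows from (10) and
$$\sqrt a\,\|x-z^k\|\le\|A(x-z^k)\|=\|P_U(r^k-v)\|.\qquad∎$$

**Corollary 1.** In Theorem 2, take $N=\lceil32\kappa K\rceil$, and suppose that $s=N+K\le n$ and $v\sim\mathcal N(0,\nu^2I)$. With probability at least $1-(en/s)^{-s}$,
$$\|z^k-x\|\le8\nu\sqrt{\frac{s\ln(en/s)}{1-\delta}}.$$

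*Proof.* For $|U|=s$, Gaussian concentration gives $\Pr\{\|P_Uv\|>\nu(\sqrt s+u)\}\le e^{-u^2/2}$. Take $u=2\sqrt{s\ln(en/s)}$ and a union bound over at most $(en/s)^s$ sets. The maximum in (5) is then at most $3\nu\sqrt{s\ln(en/s)}$. Finally, $C_N\le\sqrt2$. ∎

For fixed $\delta$, the squared error is $O(\nu^2K\ln(en/K))$, which is the minimax order [11].

## III. Sharpness of the Number of Iterations

Let $0<\delta<1$. Call $c$ *attainable* if the following holds for all sufficiently large $K$. There are a square matrix $A$, all of whose RICs are at most $\delta$, and a $K$-sparse $x$, such that LARS applied to $y=Ax$ meets no ties and needs at least $cK$ iterations.

**Theorem 3.**

(a) For every $\delta\in(0,1)$, every $c<4\kappa$ is attainable.

(b) For every $c_0\in(0,16)$, the number $c_0\kappa$ is attainable once $\delta$ is close enough to $1$.

The construction exploits the factor $2$ in (8). Over many scales of $t$, the normalized correlation of each correct column drifts almost to $-1$. It must then cross the whole interval $[-1,1]$ before that column is selected. Meanwhile, the wrong columns drift to $+1$.

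Such slow drift costs almost nothing in the RIC. This reflects the logarithmic growth of triangular truncation [12], and is related in spirit to the similarity theorem for nests [13]. We do not use either result in the proof.

We first show that ties can be removed.

**Lemma 4.** Let $A\in\mathbb R^{n\times n}$ be invertible. Suppose that LARS selects every index, each with positive correlation. Then there are $\gamma_i$ arbitrarily close to $1$ such that LARS, with the same $y$ and the columns $A_i/\gamma_i$, meets no ties and performs $n$ iterations.

*Proof.* We first order the indices, consistently with their entry times $\tau_i$, so that
$$\alpha_i:=\langle A_i,P^\perp_{\{1,\dots,i-1\}}y\rangle>0\quad\text{for all }i.\tag{11}$$
Write $S=S_k$, and let $E$ be a nonempty subset of $S_{k+1}\setminus S$. For $i\in E$ we have $\langle A_i,P_S^\perp y\rangle>0$, since $\langle A_i,\theta\rangle$ rises linearly to $1$. Let $\beta$ be the coefficient vector of the least squares fit of $P_S^\perp y$ by $P_S^\perp A_E$. This fit is nonzero, and its squared norm is $\sum_{i\in E}\beta_i\langle A_i,P_S^\perp y\rangle$. Hence some $\beta_i$ is positive. With $S'=(S\cup E)\setminus\{i\}$,
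$$\langle A_i,P_{S'}^\perp y\rangle=\beta_i\|P_{S'}^\perp A_i\|^2>0.$$
Place $i$ last in $E$ and repeat with $E\setminus\{i\}$. Starting from each set $S_{k+1}\setminus S_k$, this gives (11).

For small $\eta>0$, put $\tilde\tau_0=0$ and $\tilde\tau_i=\tau_i+\eta^{n+1-i}$. These times increase strictly. Let $\tilde\theta(0)=0$ and $\tilde\theta'=P^\perp_{\{1,\dots,i-1\}}y$ on $(\tilde\tau_{i-1},\tilde\tau_i)$, and let $\tilde\theta$ be constant after $\tilde\tau_n$. Put $\gamma_i=\langle A_i,\tilde\theta(\tilde\tau_i)\rangle$. As $\eta\to0$, we have $\tilde\theta\to\theta$ uniformly and $\gamma_i\to1$.

For small $\eta$ and $j<i$, we claim that $|\langle A_i,\tilde\theta(\tilde\tau_j)\rangle|<\gamma_i$. If $\tau_j<\tau_i$, this holds by continuity. If $\tau_j=\tau_i$, it holds because
$$\gamma_i-\langle A_i,\tilde\theta(\tilde\tau_j)\rangle=\alpha_i\eta^{n+1-i}(1+O(\eta))$$
is small and positive. By piecewise linearity, $|\langle A_i/\gamma_i,\tilde\theta(t)\rangle|<1$ for $t<\tilde\tau_i$. This correlation equals $1$ from $\tilde\tau_i$ on. Thus $\tilde\theta$ is the LARS path of the rescaled matrix. ∎

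Our matrices will be block Toeplitz, with symbols built from $2\times2$ matrices. Fix positive integers $p,q$ and numbers $\varrho\in(0,1)$ and $\mu>0$ such that
$$a\mu^2<p+q<b\mu^2.\tag{12}$$
Let $\mathcal K$ be the open set of complex $2\times2$ matrices whose singular values lie in $(\sqrt a,\sqrt b)$. Let
$$\mathcal B=(0,2\sqrt p)\times(0,2\sqrt q),\qquad u_*=(\sqrt p,\sqrt q)^T,\qquad e_1=(1,0)^T.$$
We work in the Banach algebra of series $M(\zeta)=\sum_{j\ge0}M_j\zeta^j$ with real $2\times2$ coefficients and norm $\|M\|_*=\sum_j\|M_j\|$. Define
$$Y_l(M)=\mu\sum_{j=0}^{l-1}(1-\varrho^{\,l-j})M_j^Te_1\qquad(l\ge1).$$
Note that $Y_l(M)\to\mu M(1)^Te_1$ as $l\to\infty$. Call $M$ *admissible* if

1. $M(\zeta)\in\mathcal K$ for $|\zeta|\le1$;
2. $M(\varrho)e_1$ is a multiple of $e_1$;
3. all $Y_l(M)$ lie in a compact subset of $\mathcal B$.

A perturbation of norm $\eta$ changes $M(\zeta)$ by at most $\eta$, and each $Y_l$ by at most $\mu\eta$. So conditions 1 and 3 are open.

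**Lemma 5.** If an admissible polynomial $F$ exists, then there is an admissible $M$ such that $\mu M(1)^Te_1=u_*$ and $M^{-1}$ is a polynomial.

*Proof.* *Step 1: a path of matrices.* We construct a continuous path of real matrices $\Gamma:[0,1]\to\mathcal K$ with
$$\Gamma(0)=F(1),\qquad\mu\Gamma(s)^Te_1\in\mathcal B,\qquad\mu\Gamma(1)^Te_1=u_*.\tag{13}$$
Write $F(1)=TO$, with $T$ lower triangular with positive diagonal and $O$ orthogonal. Move $TT^T$ linearly to $T_{11}^2I$, and let $T$ follow as its Cholesky factor. The product $TO$ stays in $\mathcal K$, keeps its first row, and ends at a multiple of an orthogonal matrix.

The open set $\{u\in\mathcal B:a\mu^2<\|u\|^2<b\mu^2\}$ is connected. Indeed, its radii form an interval, and it meets each of the corresponding circles in an arc. It contains $\mu F(1)^Te_1$ by admissibility and $u_*$ by (12). By rotating and scaling the matrix, we can move $\mu\Gamma^Te_1$ to $u_*$ within this set. This gives (13).

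By the Weierstrass theorem, with a linear correction at the endpoints, we may assume that $\Gamma(s)=F(1)+\sum_{k=1}^r\Gamma_ks^k$ is a polynomial.

*Step 2: traversing the path slowly.* For a positive integer $J$, put
$$h=\sum_{j=1}^J\frac1j,\qquad\varphi(\zeta)=\frac1h\sum_{j=1}^J\frac{\zeta^j}j,\qquad G(\zeta)=F(\zeta)+\sum_{k=1}^r\Gamma_k\varphi(\zeta)^k.$$
Then $G(1)=\Gamma(1)$. Below, $o(1)$ refers to $J\to\infty$ and is uniform in $|\zeta|\le1$ and in $l$.

Summation by parts gives
$$\Big|\sum_{j_0<j\le J}\frac{\zeta^j}j\Big|\le\frac{2}{(j_0+1)|1-\zeta|}.$$
Taking $j_0=0$ shows that $|(1-\zeta)\varphi(\zeta)|\le2/h$. Taking $j_0=\min(J,\lfloor1/|1-\zeta|\rfloor)$ and using $|\zeta^j-1|\le j|1-\zeta|$ shows that $\varphi(\zeta)$ is within $3/h$ of $[0,1]$.

If $|1-\zeta|\ge h^{-1/2}$, it follows that $G(\zeta)=F(\zeta)+o(1)$. Otherwise $G(\zeta)=\Gamma(\varphi(\zeta))+o(1)$ is within $o(1)$ of $\Gamma([0,1])$. So $G$ satisfies condition 1 for large $J$, with a margin independent of $J$.

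To check condition 3, take independent positive integer random variables $Z,X_1,\dots,X_r$ with $\Pr\{Z\le l\}=1-\varrho^l$ and $\Pr\{X_i=j\}=1/(hj)$ for $j\le J$. Since $\varphi^k$ is the generating function of $X_1+\dots+X_k$,
$$Y_l(G)=Y_l(F)+\mu\sum_{k=1}^r\pi_{k,l}\Gamma_k^Te_1,\qquad\pi_{k,l}=\Pr\{Z+X_1+\dots+X_k\le l\}.$$
Put $s_l=\Pr\{X_1\le l\}$, and fix an integer $g\ge1$. If $Z\le g$ and $X_1,\dots,X_k\le l/(k+g)$, then $l/(k+g)\ge1$, so the sum is at most $l$. Also $\Pr\{l/(k+g)<X_1\le l\}\le(k+g)/h$. Hence
$$(1-\varrho^g)\Big(s_l-\frac{k+g}h\Big)_+^k\le\pi_{k,l}\le s_l^k.$$
As $g$ is arbitrary, $\pi_{k,l}=s_l^k+o(1)$. Therefore
$$Y_l(G)=Y_l(F)+\mu\big(\Gamma(s_l)-F(1)\big)^Te_1+o(1).$$
For $l\le\sqrt h$ we have $s_l\le h^{-1/2}$, so this equals $Y_l(F)+o(1)$. For $l>\sqrt h$ it equals $\mu\Gamma(s_l)^Te_1+o(1)$. Thus condition 3 also holds with a margin independent of $J$.

Now add to $G$ the polynomial $(F(\varrho)-G(\varrho))(1-\zeta)/(1-\varrho)$, whose norm is $o(1)$. This enforces condition 2 and preserves $G(1)$. For large $J$ we obtain an admissible polynomial, again called $G$, with $\mu G(1)^Te_1=u_*$.

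*Step 3: making the inverse a polynomial.* The function $G^{-1}$ is analytic near the closed unit disk, so it belongs to the algebra. Truncate its Taylor series, and add a linear polynomial that restores the values at $\varrho$ and $1$. The resulting polynomials $H$ converge to $G^{-1}$ in $\|\cdot\|_*$. Inversion is continuous in a Banach algebra, so $M=H^{-1}$ has the required properties for a long enough truncation. ∎

**Lemma 6.** If an admissible polynomial exists, then every $c<(p+q)/p$ is attainable.

*Proof.* Take $M$ from Lemma 5, let $L$ be the degree of $M^{-1}$, and put $d=p+q$. Let $V\in\mathbb R^{d\times2}$ have as its columns the normalized indicator vectors of the first $p$ and the last $q$ coordinates. Then $Vu_*=\mathbf 1$ and $V\mathcal B\subset(0,2)^d$. Put
$$\widetilde M=VMV^T+I-VV^T,\qquad\widetilde H=\widetilde M^{-1},\qquad\omega=\mu Ve_1.$$
Then $\widetilde H$ is a polynomial of degree at most $L$, and $\widetilde H(1)^T\mathbf 1=\omega$. By condition 2, $\widetilde H(\varrho)\omega$ is a multiple of $Ve_1$, so it has $p$ nonzero entries.

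For $B>2L$, let $A$ be the block upper triangular matrix of size $n=dB$ whose $(k,i)$ block is $\widetilde M_{i-k}$, for $0\le k\le i<B$. Its inverse is built in the same way from $\widetilde H$. The norm of a block Toeplitz matrix is at most the maximum norm of its symbol on the unit circle. Hence $\|A\|<\sqrt b$ and $\|A^{-1}\|<1/\sqrt a$, that is, $\delta_n<\delta$.

In the rest of the proof, subscripts of vectors denote blocks. Put $w=A^{-T}\mathbf 1$. Then $w_k=\sum_{j\le k}\widetilde H_j^T\mathbf 1$, which equals $\omega$ for $k\ge L$. Define
$$\tau_k=\varrho^{-\max(k,L)},\qquad y_k=w_k/\tau_k,\qquad x=A^{-1}y,\qquad\theta(t)_k=\min(t,\tau_k)\,y_k.$$
For $L\le i<B-L$ we have $x_i=\varrho^i\widetilde H(\varrho)\omega$. So $x$ has at most $pB+2Ld$ nonzero entries.

We verify that $\theta$ is the LARS path. Block $i$ of $A^T\theta(t)$ is
$$g_i(t)=\sum_{k\le i}\min(t/\tau_k,1)\,\widetilde M_{i-k}^Tw_k.$$
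Thus $g_i(0)=0$, and $g_i(t)=\mathbf 1$ for $t\ge\tau_i$. For $L\le j<i$, condition 3 gives
$$\mathbf 1-g_i(\tau_j)=\sum_{k=j+1}^i(1-\varrho^{\,k-j})\widetilde M_{i-k}^T\omega=VY_{i-j}(M)\in(0,2)^d.$$
By piecewise linearity, $\|g_i(t)\|_\infty<1$ for $t<\tau_i$. Hence $S(t)$ consists of the blocks with $\tau_i\le t$. Their columns span the corresponding coordinate blocks, so $\theta'(t)=P_{S(t)}^\perp y$, as required.

Thus LARS selects all $dB$ indices. Lemma 4 removes the ties while preserving $\delta_n<\delta$ and the support of $x$. With $B=\lfloor(K-2Ld)/p\rfloor$, the signal is $K$-sparse, and LARS needs $dK/p-O(1)$ iterations. ∎

*Proof of Theorem 3.* By Lemma 6, it suffices to exhibit admissible polynomials.

(a) Choose $p,q$ with $c<(p+q)/p<4\kappa$, and then $\mu$ with
$$(p+q)/b<\mu^2<\min(4p,\,p+q)/a.$$
Then (12) holds, and there is $\alpha\in(\sqrt a,\sqrt b)$ with $\mu\alpha<2\sqrt p$. Take $\varrho=1/2$ and the constant polynomial
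$$F=\alpha\begin{bmatrix}1&\eta\\0&1\end{bmatrix}.$$
Here $Y_l(F)=\mu\alpha(1-\varrho^l)(1,\eta)^T$. So $F$ is admissible for small $\eta>0$.

(b) Fix $\varrho\in(0,1)$ and $\beta>1$ with $c_1:=4(1+\varrho)^2/\beta^2>c_0$. Put $f(\zeta)=(1-\varrho\zeta)/(1-\varrho^2)$ and
$$F_0=\begin{bmatrix}f&C\\C(f-1)&C^2\end{bmatrix},\qquad\text{so that}\qquad F_0^{-1}=\begin{bmatrix}1&-1/C\\(1-f)/C&f/C^2\end{bmatrix}.$$
Fix $C$ so large that $\|F_0^{-1}\|<\beta$ on the closed disk. None of these choices depends on $\delta$.

Let $F=\beta\sqrt a\,F_0$. Its singular values exceed $\sqrt a$, and they are below $\sqrt b$ once $\kappa$ is large. This gives condition 1. Condition 2 holds because $f(\varrho)=1$.

For large $\kappa$, choose $p,q$ and $\mu$ with
$$c_0\kappa<(p+q)/p<c_1\kappa,\qquad(p+q)/b<\mu^2<\min(c_1p,\,p+q)/a.$$
Then (12) holds and $\mu\beta\sqrt a<2(1+\varrho)\sqrt p$. Direct substitution gives
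$$Y_l(F)=\mu\beta\sqrt a\,\Big(\frac1{1+\varrho},\ C(1-\varrho^l)\Big)^T.$$
The first entry is a constant in $(0,2\sqrt p)$. The second is bounded away from $0$ and is below $4C\sqrt p$. This is less than $2\sqrt q$ once $c_0\kappa>4C^2+1$, so condition 3 holds. ∎

*Remark:* In Lemma 6, the squared column norms differ from $1$ by at most $\delta/\min(p,q)$. Only the ratio $q/p$ matters above, so the column norms can be made arbitrarily close to $1$. A direct sum with any wide RIP matrix gives underdetermined examples with the same LARS path.

## IV. Comparison With Existing Sufficient Conditions

*Conditions for LARS.* Donoho and Tsaig [8] proved recovery in $K$ steps when the mutual coherence is below $1/(2K-1)$. For $n\ge2m$, the Welch bound then forces $m$ to be at least of order $K^2$. Duan et al. [14] gave a diagonal dominance condition under which LARS and the Lasso have the same path.

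A $K$-step guarantee also follows at once from [5, Lemma 1] with $S=\emptyset$. If $\delta_{K+1}<1/\sqrt{K+1}$, then every nonzero vector in the span of $A_\Omega$ attains its largest correlation only in $\Omega$. So, without noise, LARS selects no wrong index.

Theorem 1 needs only a constant RIC. For example, $\sigma=1/8$ shows that
$$\delta_{14K}\le1/3$$
guarantees recovery within $12.5K$ iterations. Hence $O(K\ln(en/K))$ Gaussian measurements suffice for all $K$-sparse signals at once.

*The Lasso homotopy.* For general matrices the Lasso path can have $(3^n+1)/2$ segments [15]. Xiao and Zhang [16] pointed out the lack of bounds on the number of breakpoints of exact path-following methods, and analyzed an approximate homotopy instead. Corollary 1 shows that the exact method without deletions reaches the minimax error after $O(K)$ breakpoints.

*OMP.* At $\delta=1/3$, the guarantees for OMP in [6] and [7] use $30K$ and $\lceil15.4K\rceil$ iterations, respectively. Our bound for LARS is of the same order. For a sufficiently small constant RIC, $\lceil2.8K\rceil$ iterations suffice for OMP [7]. Theorem 3(a) shows that LARS is then strictly slower than OMP in the worst case.

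## V. Conclusion

A constant RIC guarantees exact and stable recovery of $K$-sparse signals by LARS in $O(K)$ iterations. For large $K$, the worst-case number of iterations lies between $(4\kappa-o(1))K$ and $16\kappa K$. The constant multiplying $\kappa K$ tends to $4$ as $\delta\to0$ and to $16$ as $\delta\to1$. We have not determined its exact value for intermediate $\delta$. At $\delta=0.1$, for instance, Theorem 1 with $\sigma=0.01$ and Theorem 3 place the worst case between $4.88K$ and $5.31K$.
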